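\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{notation}[theo]{Notation}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\begin{document}
\title{The generalized Hodge conjecture implies the Bloch conjecture for fibered correspondences}
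\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Let $S$ and $S'$ be smooth complex projective surfaces fibered over the same curve, and let $\Gamma$ be a correspondence supported on their fiber product. Assuming the generalized Hodge conjecture, we prove that if $\Gamma$ kills the holomorphic $2$-forms, then it kills the Albanese kernel. The surfaces are arbitrary, and may be rigid. In particular, the generalized Hodge conjecture implies Bloch's conjecture for dominant rational maps of surfaces of any degree, and for all isotypic components under a finite group. We also obtain a statement for cycles on fibrations of any dimension.
\end{abstract}

\section{Introduction}

A Hodge structure $L$ is said to have coniveau $\geq c$ when $L^{p,q}=0$ for $p<c$. In Grothendieck's formulation \cite{grothendieck}, the generalized Hodge conjecture asks for a geometric explanation of this vanishing.

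\begin{conj}\label{GHC}
For $X$ smooth and projective over $\CC$, any sub-Hodge structure of coniveau $\geq c$ of $H^k(X,\QQ)$ vanishes outside a closed algebraic subset of codimension $c$.
\end{conj}

The case $k=2c$ is the usual Hodge conjecture. The corresponding prediction for Chow groups begins with surfaces. All Chow groups below have rational coefficients, unless another field is specified. For a surface $S$, let $T(S)\subset CH_0(S)_{hom}$ be the kernel of the Albanese map. The integral Albanese kernel is uniquely divisible by Roitman's theorem \cite{roitman}, so it is equal to $T(S)$.

\begin{conj}\label{bloch} {\rm (Bloch \cite{blochbook})}
Let $S$, $S'$ be smooth projective surfaces and let $\Gamma\in CH^2(S\times S')$. If $\Gamma^*:H^{2,0}(S')\rightarrow H^{2,0}(S)$ is zero, then $\Gamma_*:T(S)\rightarrow T(S')$ is zero.
\end{conj}

Since the work of Bloch and Srinivas \cite{BS}, one knows how to pass from the smallness of Chow groups to cases of Conjecture \ref{GHC}. The opposite direction requires producing rational equivalences from a hypothesis which only mentions cohomology. Voisin \cite{voisin1} achieved this for general complete intersections in a variety with trivial Chow groups. She assumed a standard conjecture, which she later removed \cite{voisin2}. Her method spreads a cycle over a family of varieties, and needs the fibered square of the family to have very simple Chow groups (see also \cite{voisinbarlow}). It therefore applies only to varieties which move in large families of a special kind.

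Conjecture \ref{bloch} is known for surfaces whose motives are finite dimensional \cite{kimura}, and for the correspondences attached to symplectic automorphisms of $K3$ surfaces \cite{voisinK3}, \cite{huybrechts}, \cite{chenli}. The case where $\Gamma$ is the diagonal is that of surfaces with $p_g=0$. It was proved in \cite{BKL} for surfaces not of general type, and the general case is the subject of the recent preprint \cite{openai} (a proof had also been proposed in \cite{guletskii2}). The argument of \cite{openai} is a virtual localization on a Quot scheme, and it uses the vanishing of the whole of $H^{2,0}(S)$.

We consider here arbitrary surfaces, with any geometric genus. Let us call $\Gamma$ {\it fibered} if there are surjective morphisms $S\rightarrow C$, $S'\rightarrow C$ to a curve such that $\Gamma$ is supported on $S\times_CS'$. Our main result is the following.

\begin{theo}\label{main}
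Assume Conjecture \ref{GHC}. Then Conjecture \ref{bloch} holds for all fibered correspondences.
\end{theo}

After blowing up, the diagonal is fibered, and so are the correspondences attached to a generically finite map or to a finite group action. This gives:

\begin{coro}\label{maps}
Assume Conjecture \ref{GHC}.

(i) If $\phi:S\dashrightarrow S'$ is a dominant rational map of smooth projective surfaces and $p_g(S)=p_g(S')$, then $\phi_*:T(S)\rightarrow T(S')$ is an isomorphism.

(ii) Let a finite group $G$ act on $S$, and let $a_g\in\QQ$ for $g\in G$. If $\sum a_gg^*$ vanishes on $H^{2,0}(S)$, then $\sum a_gg_*$ vanishes on $T(S)$.
\end{coro}

What we really prove is a statement about an arbitrary family of abelian varieties over a curve (Theorem \ref{core}). It applies to intermediate Jacobians as well.

\begin{theo}\label{higher}
Assume Conjecture \ref{GHC}. Let $X\rightarrow C$ be a surjective morphism from a smooth projective variety to a curve. Suppose that $H^{r+1,r-1}(X)=0$, and that the Abel--Jacobi map is injective on $CH^r(X_t)_{alg}$ for very general $t\in C$. Then there are a smooth projective curve $D$, possibly disconnected, and a correspondence from $D$ to $X$, such that the image of $CH_0(D)$ in $CH^{r+1}(X)$ contains that of $CH^r(X_t)_{alg}$ for all very general $t$.

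In particular, if $H^{2,0}(X)=0$ and the very general fiber has trivial Albanese kernel, then $X$ has trivial Albanese kernel.
\end{theo}

These results are conditional, and Conjecture \ref{GHC} is used on auxiliary varieties of large dimension. They also stop short of the equivalence of the two conjectures in general: we do not treat correspondences which are not fibered. Remark \ref{limit} locates the obstacle.

Let us describe the proof. The question reduces to a summand $P$ of the motive of a surface $S\rightarrow\PP^1$. This summand has no $2$-forms, and it is attached to a family of abelian varieties of dimension $g$. As $S$ may have no deformations, we vary its cyclic covers branched along fibers. The cover branched along two fibers gives a motive $M$. We first show that $M$ is finite dimensional. For this we apply Voisin's spreading method to covers with many branch fibers, and then degenerate the Hodge class given by the determinant of their cohomology.

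We then let the two branch fibers collide. The limit of $M$ is a complex of length three with $P$ in the middle. Since $P$ has no $2$-forms, $\bigwedge^{2g}M$ has coniveau $\geq g$. This allows Conjecture \ref{GHC} to express the differentials of the complex in terms of $0$-cycles. Homological and algebraic equivalence agree for $0$-cycles, so the complex splits modulo algebraic equivalence, and $P$ inherits the finite dimensionality of $M$.

The idea of approaching finite dimensionality through nearby cycles is due to Ayoub \cite{ayoubcons}, and on the level of local systems our twist is Katz's middle convolution \cite{katz}.

Section \ref{sec1} contains the facts on motives that we use, and two lemmas. Theorem \ref{main} is proved in Section \ref{sec2}. Corollary \ref{maps} and Theorem \ref{higher} are deduced in Section \ref{sec3}.

\section{Remarks on effective motives and nearby cycles}\label{sec1}

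Fix a number field $E$ of coefficients. For $Z$ quasi-projective over a field $k$ of characteristic $0$, let $DM(Z)$ be the triangulated category of constructible motives on $Z$, with its six operations and, if $k\subset\CC$, its Betti realization \cite{ayoub}, \cite{ayoubbetti}, \cite{CD}. We write $h(Z,\cG)$ and $h_c(Z,\cG)$ for the direct image and the direct image with compact supports of $\cG$ in $DM(k)$. We omit $\cG$ when it is the unit $\un$.

Chow motives form a full subcategory of $DM(k)$, containing $\LL=\un(-1)[-2]$, and $\Hom(M,N[1])=0$ for Chow motives $M,N$. If $q:Y\rightarrow Z$ is projective and $Y$ is smooth of dimension $d$, then $\End(q_*\un)$ is the ring $CH_d(Y\times_ZY)_E$ of relative correspondences \cite{jin}. Exterior and symmetric powers are taken in the categorical sense. A motive is {\it finite dimensional} if it is a sum $M^+\oplus M^-$ with $\bigwedge^nM^+=0=\Sym^nM^-$ for some $n$.

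We write $\sim$ for algebraic equivalence. For $k\subset \CC$ algebraically closed, $\cA$ denotes the category of Chow motives over $k$ with morphisms taken modulo $\sim$. We will use the following results.

\medskip
(a) Finite dimensionality is stable under sums, summands, duals and tensor products. An endomorphism of a finite dimensional object of $DM(\CC)$ which is zero on cohomology is nilpotent (\cite{kimura}, \cite[9.1.14]{AK}). The motive of any complex curve, singular or not, is finite dimensional \cite{mazza}, \cite{guletskii1}.

(b) An endomorphism $u\sim0$ of a Chow motive is nilpotent \cite{voevodsky}, \cite{voisinsym}. In particular, an idempotent which is $\sim 0$ is zero.

(c) The weight complex \cite{bondarko} gives an exact functor $w:DM(k)\rightarrow K^b(\cA)$ to the homotopy category of bounded complexes. It sends a Chow motive to itself, placed in degree $0$, and it is symmetric monoidal \cite{aoki}.

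\medskip
An object of $DM(k)$ or $K^b(\cA)$ is called {\it effective} if it belongs to the thick triangulated subcategory generated by the $h(Z)$ with $Z$ smooth and projective. The functor $w$ preserves effectivity. By resolution of singularities, $h_c(Z)(-a)$ is effective for every variety $Z$ and every $a\geq0$.

Let now $T$ be a smooth curve over a field $k$ of characteristic $0$, with generic point $\eta$, a rational point $0$, and a local parameter at $0$. For $\mathcal{X}\rightarrow T$ quasi-projective, Ayoub \cite[Chapter 3]{ayoub} constructs an exact functor $\Psi:DM(\mathcal{X}_\eta)\rightarrow DM(\mathcal{X}_0)$ with the following properties.

\medskip
(d) $\Psi$ commutes with projective direct images and smooth inverse images. For $\mathcal{X}=T$ it is symmetric monoidal \cite[3.5.17]{ayoub}.

(e) For $\cG\in DM(\mathcal{X})$ and $\mathcal{H}\in DM(\mathcal{X}_\eta)$, the natural map $\cG_0\otimes\Psi(\mathcal{H})\rightarrow\Psi(\cG_\eta\otimes\mathcal{H})$ is invertible if $\cG$ is dualizable, by the projection formula. It is also invertible if $\mathcal{X}=X\times T$, $\mathcal{H}=\un$ and $\cG$ comes from $X$. This follows from (d), because $DM(X)$ is generated by Tate twists of projective direct images of the unit from smooth varieties.

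(f) If $\mathcal{X}\rightarrow T$ is projective, $\mathcal{X}$ is smooth and $\mathcal{X}_0$ is a reduced simple normal crossing divisor, then $\Psi(h(\mathcal{X}_\eta))$ is effective. Indeed, by \cite[3.3.44]{ayoub}, the restriction of $\Psi(\un)$ to a component $D$ of $\mathcal{X}_0$ is $v_*\un$, where $v$ is the inclusion in $D$ of the complement of the other components. By purity, its restriction to each open stratum is an iterated extension of motives $\un(-a)[-a]$ with $a\geq0$. One concludes by (d) and localization.

\begin{lemm}\label{relnil}
Let $q:Y\rightarrow Z$ be a morphism of complex projective varieties, with $Y$ smooth, whose fibers have finite dimensional motives. An element of $R=\End(q_*\un)$ whose Betti realization is nilpotent is itself nilpotent. Moreover, idempotents lift along any surjection of algebras $R\rightarrow R'$.
\end{lemm}
{\bf Proof.} Let $v$ be such an element, and choose a countable field of definition $k$ for $q$ and $v$. For a scheme-theoretic point $z$ of $Z_k$, embed $k(z)$ in $\CC$ over $k$. The stalk $v_z$ becomes an endomorphism of the motive of a complex fiber, so it is nilpotent by (a). Extension of the base field is faithful with rational coefficients. By continuity, a power of $v$ thus vanishes on a dense open subset of the closure of $z$. Noetherian induction gives a finite stratification on whose strata a power of $v$ vanishes. The localization triangles then show that $v$ is nilpotent.

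As $\End(Rq_*E)$ has finite dimension, it follows that $E[x]$ has finite dimension for every $x\in R$. If $x$ maps to an idempotent of $R'$, this idempotent lifts to the Artinian ring $E[x]$.
\cqfd

The next lemma is the place where homological equivalence is converted into algebraic equivalence.

\begin{lemm}\label{zero}
Let $K\in K^b(\cA)$ be effective, with $K^a=\un$ and $K^i=0$ for $i>a$. If the differential $d:K^{a-1}\rightarrow\un$ is homologically trivial, then $d\sim0$.
\end{lemm}
{\bf Proof.} For $K'\in K^b(\cA)$ and $i\in\mathbb{Z}$, consider the composition pairing
$$\Hom(\un,K'[i])\times\Hom(K'[i],\un)\rightarrow E.$$
Take $K'=h(Z)$, with $Z$ smooth, projective and connected. Both spaces vanish if $i\neq0$. For $i=0$ they are $CH^0(Z)_E$ and $CH_0(Z)_E/\!\sim$, which are two dual lines. The property that these pairings are perfect for all $i$ passes to shifts and summands, and to cones by the five lemma. It therefore holds for $K$.

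Now $\Hom(\un,K[a])=E$, because $d\circ z=0$ for every $z:\un\rightarrow K^{a-1}$. Hence the space $\Hom(K[a],\un)=\{c\in E,\ cd\sim0\}$ is nonzero.
\cqfd

\begin{coro}\label{split}
Let $K=[K^{-1}\rightarrow P\stackrel{d}{\rightarrow}V]$ be a complex in $\cA$, placed in degrees $-1,0,1$. Assume that $V=h^1(A)$ for an abelian variety $A$ of dimension $g>0$, and that $P$ has cohomology only in degree $2$. If $(\bigwedge^{2g}K)\otimes\LL^{-g}$ is effective, then $d\sim0$.
\end{coro}
{\bf Proof.} As $V$ sits in odd degree, the complex $\bigwedge^{2g}K$ ends with $\Sym^{2g}V$, in degree $2g$. Up to a nonzero constant, its last differential is the composition
\begin{equation}\label{lastdiff}
\Sym^{2g-1}V\otimes P\stackrel{1\otimes d}{\longrightarrow}\Sym^{2g-1}V\otimes V\longrightarrow\Sym^{2g}V.
\end{equation}
Cup-product identifies $\Sym^iV$ with $h^i(A)$ \cite{kunnemann}. Thus $\Sym^{2g}V=\LL^g$, and the second arrow is the perfect pairing of Poincar\'e duality. The composition (\ref{lastdiff}) is homologically trivial for degree reasons, so it is $\sim0$ by Lemma \ref{zero}. Since the pairing is perfect, $d\sim0$.
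\cqfd

\section{Proof of Theorem \ref{main}}\label{sec2}

\subsection{Generalities on fibered surfaces and their cyclic covers}

Let $S$ be a smooth projective surface, possibly disconnected, and let $f:S\rightarrow\PP^1$ be surjective on each component. The fibers $F_t$ need not be connected. Let $j:U\hookrightarrow\PP^1$ be the open set over which $f$ is smooth. We choose the coordinate $t$ so that $\infty\in U$.

Let $F$ be the generic fiber and $J={\rm Pic}^0(F)$. We have surjective algebra homomorphisms
$$R:=CH_2(S\times_{\PP^1}S)=\End(f_*\un)\longrightarrow\End(h(F))\longrightarrow\End(J)_\QQ,$$
whose composition we call $\rho$. For $\gamma\in R$, a holomorphic $2$-form $\omega$ and general $t$, the description of $\gamma_*$ by pull-back and trace gives
\begin{equation}\label{forms}
(\gamma_*\omega/dt)_{\mid F_t}=\gamma_{t*}\big((\omega/dt)_{\mid F_t}\big).
\end{equation}
In particular, the action of $\gamma$ on $H^{2,0}(S)$ depends only on $\rho(\gamma)$.

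\begin{notation}\label{notation}{\rm
Let $J'\subset J$ be an abelian subvariety of dimension $g>0$, and let $\VV\subset (R^1f_*\QQ)_{\mid U}$ be the corresponding local system. Choose an idempotent of $\End(J)_\QQ=\End(h^1(F))$ with image $J'$. View it in $\End(h(F))$, and lift it to an idempotent $p\in R$ by Lemma \ref{relnil}. Let $\cF$ be the summand of $f_*\un$ defined by $p$, and put
$$P=h(\PP^1,\cF)=(S,p),\qquad V=\cF_\infty.$$
We fix a countable algebraically closed field $k_0\subset\CC$ over which these data are defined.}
\end{notation}

The motive $V$ is a summand of the motive of a curve, with cohomology only in degree $1$. By (a), it is isomorphic to $h^1(A)$ for an abelian variety $A$ of dimension $g$. By the decomposition theorem, the realization of $\cF$ is the sum of $j_*\VV[-1]$ and of skyscraper sheaves placed in degree $2$. The latter contribute only classes of components of fibers to $H^2(P)$. Hence $H^{2,0}(P)$ is the $(2,0)$-part of the Hodge structure on $H^1(\PP^1,j_*\VV)$ defined in \cite{zucker}. We denote by $b_0$ the Euler characteristic of $P$.

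\begin{theo}\label{core}
Assume Conjecture \ref{GHC}. If $H^0(U,\VV)=0$ and $H^{2,0}(P)=0$, then $P\cong\LL^{\oplus b_0}$.
\end{theo}

Let $e$ be a prime number, to be chosen later. We take $E=\QQ(\mu_e)$ as field of coefficients, and fix an injective character $\chi:\mu_e\rightarrow E^*$. Let $K$ be an extension of $k_0$. A polynomial $\varphi\in K[t]$ will be called {\it admissible} if it has degree $m$ with $0<m<e$, and simple roots, all in $U$. The smooth projective curve
$$C_\varphi:\ y^e=\varphi(t)$$
is then totally ramified over the roots of $\varphi$ and over $\infty$. The surface $Y_\varphi=S\times_{\PP^1}C_\varphi$ is smooth.

Let $\cK_\varphi\in DM(\PP^1_K)$ be the $\chi$-part of the direct image of $\un$ from $C_\varphi$. It is the extension by zero of the Kummer sheaf of $\varphi$ on $\Af^1\setminus\{\varphi=0\}$. This description makes sense for any nonzero polynomial, and it is multiplicative in $\varphi$. For $\varphi$ admissible we define
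$$M_\varphi=h(\PP^1_K,\cF\otimes\cK_\varphi).$$
This is a summand of $h(Y_\varphi)$, hence a Chow motive. The twist of $\VV$ has nontrivial scalar monodromy at $\infty$. So the cohomology of $M_\varphi$ is concentrated in degree $2$, and an Euler characteristic computation gives
\begin{equation}\label{rank}
\dim_EH^2(M_\varphi)=b_0+2g(m+1).
\end{equation}
Note that this number does not depend on $e$.

The following lemma is an instance of the spreading method of \cite{voisin1}.

\begin{lemm}\label{spread}
Let $2n\leq m<e$. Let $\varphi\in\CC[t]$ have degree $m$ and coefficients algebraically independent over $k_0$, and let $K$ be the field that they generate over $k_0$. Then every homologically trivial endomorphism $u$ of $M_\varphi^{\otimes n}$ defined over $K$ is nilpotent.
\end{lemm}
{\bf Proof.} Write $Y=Y_\varphi$, and let $t_1,\ldots,t_{2n}$ be the maps $Y^{2n}\rightarrow\PP^1$. The cycle $u\in CH(Y^{2n})_E$ is an eigenvector for $\mu_e^{2n}$. Its character $\theta$ is $\chi^{\pm1}$ on each of the first $n$ factors, and the inverse character on each of the last $n$. Put
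$$Z=\Sym^n\PP^1,\qquad W=Y^n\times_ZY^n\subset Y^{2n}.$$

We claim that $u$ comes from $CH(W)_E$. By the localization sequence, it suffices to partition $Y^{2n}\setminus W$ into invariant strata whose Chow groups have no $\theta$-part. A stratum on which $t_i=\infty$ is fixed pointwise by the $i$-th factor $\mu_e$, so it has this property.

We stratify the rest according to the partition $\Pi$ of $\{1,\ldots,2n\}$ which records the equalities between the $t_i$. Outside $W$, some block $I_0$ of $\Pi$ contains different numbers of indices $\leq n$ and $>n$. As $n<e$, the character $\theta$ is nontrivial on the copy of $\mu_e$ acting diagonally on the factors indexed by $I_0$. Let $\Sigma\subset f^{-1}(\Af^1)^{2n}$ be the stratum defined by $\Pi$. Our stratum is the generic fiber, over the space $\Af^{m+1}_{k_0}$ of polynomials $\psi$ of degree $\leq m$, of
$$\mathcal{Y}=\{(\psi,(x_i),(y_i)),\ (x_i)\in\Sigma,\ y_i^e=\psi(f(x_i))\}.$$
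Its Chow groups are thus quotients of those of $\mathcal{Y}$. By Lagrange interpolation, forgetting $\psi$ makes $\mathcal{Y}$ an affine bundle over
$$\Sigma\times\prod_{I\in\Pi}\{(y_i)_{i\in I},\ y_i^e\ \hbox{is independent of}\ i\in I\}.$$
On this variety, the action of our copy of $\mu_e$ extends to an action of $\mathbb{G}_m$. It is therefore trivial on Chow groups, which proves the claim.

We now work over $\CC$. Let $\sigma:(\PP^1)^n\rightarrow Z$ be the quotient map, and let $\cG=\sigma_*((\cF\otimes\cK_\varphi)^{\boxtimes n})$. This is a summand of the direct image of $\un$ by $Y^n\rightarrow Z$, and $h(Z,\cG)=M_\varphi^{\otimes n}$. By the claim, $u$ is induced by an endomorphism $v$ of $\cG$. The fibers of $Y^n\rightarrow Z$ are disjoint unions of products of curves. By (a) and Lemma \ref{relnil}, it suffices to show that the realization of $v$ is zero. The realization of $\cG$ is a shift of a semisimple perverse sheaf. So it is enough to check, with complex coefficients, that each of its simple summands has nonzero cohomology.

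Such a summand occurs in some $\sigma_*(G_1^{\boxtimes n_1}\boxtimes\cdots\boxtimes G_l^{\boxtimes n_l})$, where the $G_i$ are pairwise nonisomorphic simple constituents of the realization of $(\cF\otimes\cK_\varphi)[2]$. A skyscraper factor only has the effect of adding a fixed point to the divisors parametrized by $Z$. We may thus assume that all the $G_i$ have full support. The external product is then simple with full support, and the stabilizer of its isomorphism class in the symmetric group is $\prod\mathfrak{S}_{n_i}$. By Clifford theory, the simple summands of its direct image are cut out by the Young symmetrizers of this group. Their cohomology is a tensor product of Schur functors of degrees $n_i\leq n$ applied to the spaces $H^0(\PP^1,G_i)$. Each $G_i$ has nontrivial scalar monodromy at $m+1$ points, so $\dim H^0(\PP^1,G_i)\geq m-1\geq n$. These Schur functors are therefore nonzero.
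\cqfd

We next compute the limit of $M_\varphi$ when some of the roots of $\varphi$ go to infinity.

\begin{lemm}\label{limits}
Let $(T,0)$ be a pointed smooth curve over an extension $k$ of $k_0$. Let $\varphi=\varphi_0\varphi_1\in k(T)[t]$ be admissible, with $\varphi_0\in k[t]$ and $\varphi_1\in\mathcal{O}_{T,0}[t]$. Assume that $\varphi_1$ reduces at $0$ to a constant in $(k^*)^e$. Then there are $N\in DM(k)$ and distinguished triangles
$$h_c(\Af^1,\cF\otimes\cK_{\varphi_0})\rightarrow\Psi(M_\varphi)\rightarrow V\otimes N,$$
$$h_c(\Af^1,\cK_{\varphi_0})\rightarrow\Psi(h(\PP^1,\cK_\varphi))\rightarrow N.$$
\end{lemm}
{\bf Proof.} We take nearby cycles on $\PP^1\times T$. By (d), $\Psi(M_\varphi)=h(\PP^1,\Psi(\cF\otimes\cK_\varphi))$. The sheaf $\cK_{\varphi_1}$ extends to an invertible object on a neighborhood of $\Af^1\times\{0\}$, and this extension is trivial on $\Af^1\times\{0\}$. By (e), the restriction of $\Psi(\cF\otimes\cK_\varphi)$ to $\Af^1$ is $\cF\otimes\cK_{\varphi_0}$.

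Over $U$ the morphism $f$ is smooth and projective, so $\cF$ is dualizable. By (e) again, the stalk of $\Psi(\cF\otimes\cK_\varphi)$ at $\infty$ is $V\otimes N$, where $N=\Psi(\cK_\varphi)_\infty$. Localization gives the first triangle. The same argument with $\un$ in place of $\cF$ gives the second.
\cqfd

\subsection{Covers branched along two fibers}

We now fix the numerical data:
$$b=b_0+4g,\qquad n=b+1,\qquad m=2n,\qquad B=b_0+2g(m+1).$$
By (\ref{rank}) we have $b\geq0$, hence $B\geq m$. We choose a prime $e>B$. Let $s\in\CC$ be transcendental over $k_0$, and put
$$M=M_{t-s}.$$
Its cohomology has rank $b$.

\begin{prop}\label{finite}
If the Hodge conjecture holds, then $\bigwedge^nM=0$.
\end{prop}
{\bf Proof.} Choose a polynomial $\psi$ of degree $m-1$ whose coefficients are complex numbers algebraically independent over $k_0(s)$. Let $k\subset\CC$ be the algebraic closure of the field generated over $k_0$ by $s$ and these coefficients. Let $\mu\in\CC$ be transcendental over $k$, and put
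$$\varphi(t)=(t-s)\,\psi(\mu(t-s)).$$
The $m+1$ coefficients of $\varphi$ are algebraically independent over $k_0$. They generate over $k_0$ a field $K\subset k(\mu)$, to which Lemma \ref{spread} applies. We denote by $\pi_i$ the antisymmetrizing projector on an $i$-th tensor power.

\medskip
{\it Step 1. The determinant.} Let $\varphi'\in k_0[t]$ be admissible of degree $m$, and put
$$D=\bigwedge\nolimits^BM_\varphi,\qquad D'=\bigwedge\nolimits^BM_{\varphi'}.$$
The cohomologies of $D$ and $D'$ are two fibers of a variation of Hodge structure of rank one over $E$, on the connected space of admissible polynomials of degree $m$. A Hodge structure of rank one over $E$ is determined by its Hodge type at each embedding of $E$, so these two are isomorphic. The Hodge conjecture provides morphisms $\alpha:D'\rightarrow D$ and $\beta:D\rightarrow D'$ which are inverse to each other on cohomology. We may take them defined over $\overline{K}$.

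The group ${\rm Gal}(\overline{K}/K)$ acts with finite orbits on $\Hom(D',D)$, and it preserves homological equivalence. On the one-dimensional quotient by homological equivalence, it acts by a character of finite order. After projecting, we may assume that $\alpha$ is an eigenvector for this character. We may likewise assume that $\beta$ is an eigenvector, necessarily for the inverse character. There is thus an Artin motive $\delta$ of rank one such that $\alpha$ and $\beta$ descend to morphisms over $K$:
$$\alpha:D'\otimes\delta\rightarrow D,\qquad\beta:D\rightarrow D'\otimes\delta.$$

We view $u=\alpha\circ\beta$ as an endomorphism of $M_\varphi^{\otimes B}$. It satisfies $u=\pi_Bu\pi_B$, it is homologous to $\pi_B$, and its trace is $1$. Let $u_n\in\End(M_\varphi^{\otimes n})$ be its partial trace over the last $B-n$ factors. Then $u_n=\pi_nu_n\pi_n$. By linear algebra, $\binom{B}{n}u_n$ is homologous to $\pi_n$. Lemma \ref{spread} shows that $\pi_n-\binom{B}{n}u_n$ is nilpotent. Expanding a vanishing power, we get
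\begin{equation}\label{unit}
\pi_n=u_n\circ v\quad\hbox{for some}\ v\in\End(M_\varphi^{\otimes n}).
\end{equation}

\medskip
{\it Step 2. The degeneration.} Let $\nu>0$ be a multiple of $e$ and of the order of $\delta$. Embed $k(\mu)$ in $k(\lambda,\tau)$ by $\mu=\lambda\tau^\nu$, and take nearby cycles at $\tau=0$, over the field $k(\lambda)$. The choice of $\nu$ makes $\delta$ unramified at $\tau=0$. Hence $\delta_0=\Psi(\delta)$ is an Artin motive of rank one over $k(\lambda)$.

We apply Lemma \ref{limits} with $\varphi_0=t-s$. As $C_{t-s}$ is rational, $h_c(\Af^1,\cK_{t-s})=0$. In the coordinates $x=\mu(t-s)$ and $y'=\tau^{\nu/e}y$, the curve $C_\varphi$ has the equation
$$\lambda y'^e=x\psi(x),$$
which does not involve $\tau$. The second triangle thus gives $N=N_0\otimes\kappa$. Here $N_0$ is a Chow motive over $k$, and $\kappa$ is an Artin motive of rank one and order $e$, attached to $k(\lambda^{1/e})$. The outer terms of the first triangle are then Chow motives, so that it splits:
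$$\Psi(M_\varphi)=M\oplus(M'\otimes\kappa),\qquad M'=V\otimes N_0.$$
Both $M$ and $M'$ are defined over $k$.

\medskip
{\it Step 3. The limit of the determinant.} We have
$$\Psi(M_\varphi)^{\otimes B}=\bigoplus_{i=0}^BQ_i\otimes\kappa^{B-i},$$
where $Q_i$ is the sum of the tensor products having $i$ factors $M$ and $B-i$ factors $M'$. Let $\alpha_i:D'\otimes\delta_0\rightarrow Q_i\otimes\kappa^{B-i}$ be the components of $\Psi(\alpha)$.

We pass to $\Omega=\overline{k(\lambda)}$, embedded in $\CC$ over $k$. There $\alpha_i$ is a cycle on a variety defined over $k$. It is an eigenvector for ${\rm Gal}(\Omega/k(\lambda))$, and its character is nontrivial unless $\delta_0\cong\kappa^{B-i}$. On the other hand, the Galois conjugates of $\alpha_i$ are algebraically equivalent, as they are members of one family of cycles parametrized by a connected curve over $k$. Hence $\alpha_i\sim0$ unless $\delta_0\cong\kappa^{B-i}$. Since $e>B$, this leaves at most one index $i_0$.

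The trace of $\Psi(u)=\Psi(\alpha)\circ\Psi(\beta)$ is $1$ by (d). So the index $i_0$ exists, and $\alpha_{i_0}$ is not homologically trivial. As $\alpha_{i_0}$ factors through $\bigwedge^{i_0}M\otimes\bigwedge^{B-i_0}M'$, we get $i_0\leq b<n$.

Let $\varpi$ be the projector of $\Psi(M_\varphi)$ onto $M$. The endomorphism $\varpi^{\otimes n}\otimes1$ vanishes on $Q_{i_0}$, so $(\varpi^{\otimes n}\otimes1)\circ\Psi(u)\sim0$. Taking the partial trace gives $\varpi^{\otimes n}\circ\Psi(u_n)\sim0$. By (\ref{unit}) we conclude that $\varpi^{\otimes n}\circ\pi_n\sim0$. This is the idempotent defining $\bigwedge^nM$, and it vanishes by (b).
\cqfd

The hypothesis on $2$-forms enters through the following lemma.

\begin{lemm}\label{hodge}
If $H^{2,0}(P)=0$, then the Hodge structure $\bigwedge_E^{2g}H^2(M)$ has coniveau $\geq g$.
\end{lemm}
{\bf Proof.} Fix an embedding $E\subset\CC$ and put $H=H^2(M)\otimes_E\CC$. On the surface $Y_{t-s}$, given by $y^e=t-s$, the nontrivial eigenspaces of holomorphic $2$-forms are the spaces
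$$y^{-i}H^0(S,K_S(F_\infty)),\qquad 0<i<e.$$
By (\ref{forms}), applied to this surface, $H^{2,0}$ is identified with the space of $\omega\in H^0(S,K_S(F_\infty))$ such that $(\omega/dt)_{\mid F_t}\in\VV_t^{1,0}$ for general $t$. The residue along $F_\infty$ maps this space to $\VV_\infty^{1,0}$, with kernel $H^{2,0}(P)=0$. Thus $\dim H^{2,0}\leq g$. The conjugate embedding gives $\dim H^{0,2}\leq g$. A nonzero exterior product of $2g$ vectors of pure type therefore has at most $g$ factors of type $(0,2)$, and so its first Hodge index is at least $g$.
\cqfd

\subsection{Proof of Theorems \ref{core} and \ref{main}}

{\bf Proof of Theorem \ref{core}.} Put $M^*=M^\vee\otimes\LL^2$, which is the summand of $h(Y_{t-s})$ defined by the transposed projector. Let $G$ be either $\bigwedge^{2g}M$ or $\bigwedge^{2g}M^*$. It is a summand of $h(Y_{t-s}^{2g})$, and it is finite dimensional by Proposition \ref{finite}. By Lemma \ref{hodge} and duality, its cohomology is contained in $L\otimes E$, for a sub-Hodge structure $L\subset H^{4g}(Y_{t-s}^{2g},\QQ)$ of coniveau $\geq g$.

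By Conjecture \ref{GHC} and \cite[III, 8.2.8]{deligne}, $L$ lies in the image of the Gysin map from a desingularization $Z$ of a closed subset of pure codimension $g$. We obtain a morphism
$$\gamma:h(Z)\otimes\LL^g\rightarrow G$$
which is surjective on cohomology. The semisimplicity of polarizable Hodge structures and the Hodge conjecture provide a morphism $\gamma'$ in the other direction, with $\gamma\circ\gamma'$ homologous to the identity. By (a), $\gamma\circ\gamma'$ is invertible. Hence $G\otimes\LL^{-g}$ is a summand of $h(Z)$. Taking a disjoint union, we can use the same $Z$ for both choices of $G$.

After spreading out and specializing, we may assume that all this holds over a finite extension of $k_0(s)$. Write it as $k_0(T)$, and choose a point $0\in T$ at which $s$ has a pole. We enlarge the extension so that $-s$ is an $e$-th power and $Z$ has a projective semistable model near $0$. Put
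$$K=w(\Psi(M))\in K^b(\cA).$$
By (c), (d) and (f), the complexes
\begin{equation}\label{effective}
\big(\bigwedge\nolimits^{2g}K\big)\otimes\LL^{-g}\quad\hbox{and}\quad\big(\bigwedge\nolimits^{2g}(K^\vee\otimes\LL^2)\big)\otimes\LL^{-g}
\end{equation}
are effective. Moreover $\bigwedge^nK=0$, by Proposition \ref{finite}.

Over $k_0(T)$ we have $M\cong M_{1-t/s}$. Apply Lemma \ref{limits} with $\varphi_0=1$ and $\varphi_1=1-t/s$. The second triangle gives $N=h_c(\Af^1)[1]=\LL[1]$. In the first triangle, $h_c(\Af^1,\cF)$ is the cone of the restriction $P\rightarrow V$, shifted by $-1$. It follows that $K$ is isomorphic to a complex
$$[\,V\otimes\LL\stackrel{d'}{\longrightarrow}P\stackrel{d}{\longrightarrow}V\,]$$
placed in degrees $-1,0,1$. As $V^\vee\otimes\LL\cong V$, the complex $K^\vee\otimes\LL^2$ has the same shape. Its middle term is $P^\vee\otimes\LL^2$, and its last differential is, up to sign, the transpose of $d'$.

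Since $H^0(U,\VV)=0$ and $\VV$ is self-dual, $P$ has cohomology only in degree $2$. By (\ref{effective}), Corollary \ref{split} applies to both complexes, and gives $d\sim0$ and $d'\sim0$. Thus $P$ is a direct summand of $K$ in $K^b(\cA)$, so that $\bigwedge^nP=0$ in $\cA$. By (b), $\bigwedge^nP=0$ as a Chow motive, with coefficients in $E$ and hence in $\QQ$.

Finally, $H^2(P)$ has type $(1,1)$. The Lefschetz theorem on $(1,1)$-classes gives morphisms between $P$ and $\LL^{\oplus b_0}$ which are inverse to each other on cohomology. They are isomorphisms by (a).
\cqfd

We can now remove the assumption on invariants.

\begin{coro}\label{curve}
Assume Conjecture \ref{GHC}. With the notation of \ref{notation}, suppose that $H^1(\PP^1,j_*\VV)$ has no $(2,0)$-part. Then there is a curve $D\subset S$ such that, for general $t$, the image of $J'_t$ in $CH_0(S)$ is supported on $D$.
\end{coro}
{\bf Proof.} Up to isogeny, $J'$ is the product of an abelian variety $A_0$ defined over $\CC$ and of an abelian variety with no constant factor. The hypothesis passes to both factors, and we treat them separately.

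Suppose that $J'$ has no constant factor. Then $H^0(U,\VV)=0$, by the theorem of the fixed part \cite[II, 4.1.2]{deligne}. Theorem \ref{core} gives $p_*CH_0(S)=CH^2(\LL^{\oplus b_0})=0$. As $p$ acts as the identity on $J'_t\otimes\QQ$, the image of $J'_t$ is zero.

For the constant factor, choose a smooth curve $D_0\subset A_0$ which generates $A_0$. A multiple of the map from $D_0$ to $J$ is given by a divisor on $D_0\times F$. Let $\mathcal{D}$ be its closure in $D_0\times S$. The image in $CH_0(S)$ of the constant part of $J'_t$ lies in the span of the cycles $\mathcal{D}_a\cdot F_t$, for $a\in D_0$. All the fibers of $f$ are linearly equivalent, so these cycles are supported on one fixed fiber.
\cqfd

{\bf Proof of Theorem \ref{main}.} We compose with a finite map $C\rightarrow\PP^1$ and replace both surfaces by their disjoint union. We may thus assume that $\Gamma\in R$. By duality and complex conjugation, the hypothesis says that $\Gamma_*$ vanishes on $H^{2,0}(S)$.

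Let $J'$ be the image of $\rho(\Gamma)$. If $J'\neq0$, choose $p$ as in \ref{notation}. As $\End(J)_\QQ$ is semisimple, we have $\rho(p)=\rho(\Gamma\circ\gamma)$ for some $\gamma\in R$. By (\ref{forms}), $p_*$ then vanishes on $H^{2,0}(S)$, that is, $H^{2,0}(P)=0$. By Corollary \ref{curve}, $\Gamma_*$ sends the images of the $J_t$, for general $t$, to cycles supported on a fixed curve. This is also true if $J'=0$.

The group $CH_0(S)$ is spanned by these images and by the points of an ample curve. Hence $\Gamma_*CH_0(S)$ is supported on a curve $D$. By \cite{BS}, we can write $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_1$ is supported on $S\times D$ and $\Gamma_2$ is supported on $D'\times S$ for some curve $D'$. The cycle $\Gamma_2$ acts trivially on $CH_0(S)$. The action of $\Gamma_1$ on $CH_0(S)_{hom}$ factors through the Jacobian of the normalization of $D$, hence through the Albanese variety of $S$. Therefore $\Gamma_*T(S)=0$.
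\cqfd

\section{Variants and further applications}\label{sec3}

\subsection{Rational maps and group actions}

{\bf Proof of Corollary \ref{maps}.} Both $T(S)$ and $H^{2,0}(S)$ are birational invariants. In case (i), we may therefore assume that $\phi$ is a morphism and that $S'$ maps onto $\PP^1$. The correspondence
$$\Delta_S-\frac{1}{\deg\phi}\,{}^t\Gamma_\phi\circ\Gamma_\phi$$
is supported on $S\times_{S'}S$, so it is fibered. It kills $H^{2,0}(S)=\phi^*H^{2,0}(S')$. By Theorem \ref{main}, $\phi^*\phi_*$ is multiplication by $\deg\phi$ on $T(S)$. The same holds for $\phi_*\phi^*$ on $T(S')$, which proves (i).

In case (ii), choose a nonconstant $G$-invariant rational function and resolve it equivariantly. The graphs of all the elements of $G$ then lie in $S\times_{\PP^1}S$, and Theorem \ref{main} applies.
\cqfd

\subsection{Fibrations of higher dimension}

{\bf Proof of Theorem \ref{higher}.} We may assume that $C=\PP^1$, allowing disconnected fibers. By hypothesis, the group $CH^r(X_t)_{alg}$ of a very general fiber is the image of the Jacobian of a curve under a correspondence. We spread out this curve and this correspondence over a finite cover of $\PP^1$, and desingularize. We get a surface $f:S\rightarrow\PP^1$ as in Section \ref{sec2}, and a cycle $\mathcal{Z}$ on $S\times_{\PP^1}X$, such that
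$$\mathcal{Z}_{t*}:J_t\otimes\QQ\rightarrow CH^r(X_t)_{alg}$$
is surjective for very general $t$.

Over a dense open subset of $\PP^1$, the cycle $\mathcal{Z}$ induces a morphism of variations of Hodge structure $H^1(F_t,\QQ)\rightarrow H^{2r-1}(X_t,\QQ)(r-1)$. Let $\VV$ be a complement to its kernel, and let $J'\subset J$ be the corresponding abelian subvariety. Since the Abel--Jacobi map is injective, $J'_t\otimes\QQ$ still surjects onto $CH^r(X_t)_{alg}$. We may assume that $J'\neq0$.

By the Leray spectral sequence and \cite{zucker}, $H^1(\PP^1,j_*\VV)$ is a subquotient of the Hodge structure $H^{2r}(X,\QQ)(r-1)$. It has no $(2,0)$-part, because $H^{r+1,r-1}(X)=0$. By Corollary \ref{curve}, the images of the $J'_t$ in $CH_0(S)$ are supported on a fixed curve. Applying $\mathcal{Z}_*:CH_0(S)\rightarrow CH^{r+1}(X)$ gives the first assertion, with $D$ the normalization of this curve.

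For the second assertion, take $r=\dim X-1$. Then $H^{r+1,r-1}(X)$ is dual to $H^{0,2}(X)=0$. Any $0$-cycle can be moved off a given countable union of fibers. So $CH_0(X)$ is spanned by the points of a complete intersection curve and by the groups $CH_0(X_t)_{alg}$, with $t$ very general. It is therefore supported on a curve, and the Albanese kernel of $X$ vanishes by \cite{BS} and \cite{roitman}.
\cqfd

The injectivity hypothesis holds for $r=2$ when the general fiber is rationally connected \cite{BS}. Theorem \ref{higher} thus applies to the $1$-cycles in the fibers of a fourfold with $h^{3,1}=0$ fibered in rationally connected threefolds.

\begin{rema}\label{limit}{\rm
To obtain Conjecture \ref{bloch} for all correspondences, it would suffice to prove that $P$ is finite dimensional without assuming $H^{2,0}(P)=0$. Proposition \ref{finite} does not use this assumption. However, the proof of Lemma \ref{hodge} then only gives coniveau $\geq g-h^{2,0}(P)$. The last term of the resulting effective complex is a positive power of $\LL$, and Lemma \ref{zero} no longer applies. We do not know how to overcome this.}
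\end{rema}

\end{document}
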